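\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\VMO}{VMO}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

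\title[Functions of Schr\"odinger operators]{A short proof of the Schatten class conditions for functions of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a short range potential on $\bbR^d$ and let $f$ have compact support in $(0,\infty)$. Frank and Pushnitski showed that $f(-\Delta+V)-f(-\Delta)$ is bounded for $f\in\BMO$, compact for $f\in\VMO$, and of Schatten class $\Sch_p$ for $f\in B^{1/p}_{p,p}$, provided that $p$ exceeds a threshold set by the decay of $V$. We give a short proof of these results for the full range of exponents. It uses neither double operator integrals, nor Hankel operators, nor an interpolation argument, and it needs no Schatten class information about the perturbed operator.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec.a}

\subsection{Overview}
In $L^2(\bbR^d)$, $d\geq1$, consider the self-adjoint operators $H_0=-\Delta$ and $H_1=-\Delta+V$. Throughout, $V$ is real and
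\begin{equation}
\abs{V(x)}\leq C\jap{x}^{-\rho}\quad\text{for some }\rho>1,
\qquad \jap{x}=(1+\abs{x}^2)^{1/2}.
\label{a1}
\end{equation}
Our aim is to give a simpler proof of the two main theorems of Frank and Pushnitski \cite{FP3} on the operator
$$
D(f)=f(H_1)-f(H_0).
$$
The function $f$ is complex-valued and may be unbounded. It will turn out that $f(H_0)$ and $f(H_1)$ have the same domain, and that their difference extends from this domain to a bounded operator. We denote the extension by $D(f)$ as well.

\subsection{Boundedness, compactness and Schatten class membership}
The function classes in the next two statements are defined in Section~\ref{sec.b}.

\begin{theorem}[{\cite[Theorem 1.1]{FP3}}]\label{thm.a1}
Assume \eqref{a1}, and let $\supp f$ be a compact subset of $(0,\infty)$.
\begin{enumerate}[\rm (i)]
\item If $f\in\BMO(\bbR)$, then $D(f)$ is bounded.
\item If $f\in\VMO(\bbR)$, then $D(f)$ is compact.
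\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{FP3}}]\label{thm.a2}
Assume \eqref{a1}, and let
\begin{equation}
\max\Bigl\{\frac{d-1}{\rho-1},\frac d\rho\Bigr\}<p<\infty.
\label{a2}
\end{equation}
If $f\in B^{1/p}_{p,p}(\bbR)$ and $\supp f$ is a compact subset of $(0,\infty)$, then $D(f)\in\Sch_p$.
\end{theorem}

The maximum in \eqref{a2} equals $(d-1)/(\rho-1)$ for $\rho\leq d$ and $d/\rho$ for $\rho>d$. These are the two cases distinguished in \cite{FP3}.

\subsection{Discussion}
The case $p=1$ of Theorem~\ref{thm.a2} goes back to \cite{FP1}. The argument there combines Dyn'kin's almost analytic extension \cite{Dynkin}, the iterated resolvent identity and the limiting absorption principle, and then applies the triangle inequality in $\Sch_1$. It is remarked in \cite{FP1} that the method also gives results for $p>1$ under modified assumptions on $V$.

The only proof known to us for the whole range \eqref{a2} is that of \cite{FP3}. It rests on the companion paper \cite{FP2}. That paper develops $\Sch_p$-valued Kato smoothness, builds a theory of double operator integrals on it by means of interpolation, and then invokes the description of Hankel operators of class $\Sch_p$ (see \cite{Peller}). To apply this theory, \cite{FP3} uses Schatten class bounds for the spectral densities of both $H_0$ and $H_1$ and for differences of powers of their resolvents.

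None of this is needed below. We go back to the starting point of \cite{FP1} and replace the triangle inequality by a comparison of quadratic forms. About $H_1$ we use only the classical limiting absorption principle in the operator norm. The other results that we quote are also classical, and we state them in Section~\ref{sec.b}.

\subsection{Some ideas of the proof}
Let $P$ be the spectral projection of $H_0$ for an interval slightly larger than $\supp f$, and let $f$ be real. The proof of Theorem~\ref{thm.a2} has three steps.

First, an almost analytic extension of $f$ gives a weight $\omega\geq0$ on $\bbC$ such that
$$
\abs{(D(f)u,u)}\leq C\int_\bbC\norm{\jap{x}^{-\rho/2}(H_0-z)^{-1}u}^2\,\omega(z)\,d\lambda\,dy,
\qquad z=\lambda+iy.
$$

Second, the form on the right, which does not involve $H_1$, is of class $\Sch_p$ on $\Ran P$. For $p>1$ we test it on an orthonormal family. H\"older's inequality splits it into two factors. One is controlled by a maximal function and requires a decay exponent greater than $1$. The other is controlled by Bessel's inequality and requires an exponent greater than $d$. This leads to the condition $\rho>(1-\frac1p)+\frac dp$, which is exactly $p>(d-1)/(\rho-1)$. For $p\leq1$ we expand the resolvent in Taylor series on Whitney squares.

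Third, we remove the projection $P$. Modulo $\Sch_p$, the operator $(1-P)D(f)$ can be expressed through the product of $D(f)$ itself with an operator of class $\Sch_{2d}$. Hence the boundedness of $D(f)$ improves to $D(f)\in\Sch_p$ in finitely many steps.

The main savings come from the H\"older argument and from this self-improvement. Several other devices are borrowed. The first step follows \cite{FP1,Dynkin}. The scalar model for the second step is Luecking's theorem on Toeplitz operators \cite{Luecking}, and maximal functions were used to estimate singular values by Rochberg and Semmes \cite{RS}; we do not rely on the results of either paper. The Taylor expansion on a Whitney cover was used for functions of operators by Sobolev \cite{Sobolev}. The third step uses the standard series solution of Sylvester's equation \cite{BR} and the substitution $f(H_1)=f(H_0)+D(f)$, both of which also occur in \cite{FP3}. Finally, Theorem~\ref{thm.a1}(i) comes from Fefferman's duality theorem, which also underlies the corresponding bound in \cite{FP2}. Here we apply it directly to a spectral measure.

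\subsection{The structure of the paper}
Section~\ref{sec.b} collects the quoted facts, and Section~\ref{sec.c} contains two short lemmas on resolvents. Theorem~\ref{thm.a1}(i) is proved in Section~\ref{sec.d}. Section~\ref{sec.e} carries out the first two steps above. The third step and the proof of Theorem~\ref{thm.a1}(ii) are in Section~\ref{sec.f}.

\section{Preliminaries}\label{sec.b}

\subsection{Notation}
We fix $0<b_0<b<a$ and set
$$
K=[a-b_0,a+b_0],\qquad \Lambda=(a-b,a+b),\qquad P=\1_\Lambda(H_0),\qquad W=\jap{x}^{-\rho/2}.
$$
The numbers are chosen so that $\supp f$ lies in the interior of $K$. We also fix $\chi\in C_0^\infty(\Lambda)$ with $\chi=1$ on $K$. We always write $z=\lambda+iy$ and $R_j(z)=(H_j-z)^{-1}$. For a finite complex measure $\sigma$ on $\bbR$ we put
$$
\calC\sigma(z)=\int_\bbR\frac{d\sigma(t)}{t-z},
$$
and we identify a function $g$ with the measure $g\,dt$. The letter $C$ denotes constants which do not depend on $z$ or on the vectors being estimated.

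\subsection{$\BMO$, $\VMO$ and Hardy classes}
The seminorm $\norm{f}_{\BMO}$ is the supremum over bounded intervals $I$ of $\abs{I}^{-1}\int_I\abs{f-f_I}$, where $f_I$ is the mean of $f$ over $I$. A function $f\in\BMO(\bbR)$ belongs to $\VMO(\bbR)$ if these quantities tend to zero uniformly as $\abs{I}\to0$. The following facts can be found in \cite[Chapters II and VI]{Garnett}.

Functions in $\BMO$ are locally in $L^q$ for every $q<\infty$. If $f\in\VMO$, then the mollifications of $f$ converge to $f$ in $\BMO$. If $h$ is analytic in the upper or the lower half-plane and $\norm{h}_{\mathcal H^1}=\sup_y\norm{h(\cdot+iy)}_{L^1}<\infty$, then $h(\cdot+iy)$ has a limit $h(\cdot)$ in $L^1$ as $y\to0$, and Fefferman's inequality holds:
\begin{equation}
\Bigl|\int_\bbR f(t)h(t)\,dt\Bigr|\leq C\norm{f}_{\BMO}\norm{h}_{\mathcal H^1},\qquad f\in L^\infty(\bbR).
\label{b1}
\end{equation}
The Hardy--Littlewood maximal theorem gives
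\begin{equation}
\int_\bbR\sup_{y\neq0}\abs{\calC g(\lambda+iy)}^2\,d\lambda\leq C\norm{g}_{L^2(\bbR)}^2.
\label{b2}
\end{equation}
We also need Hardy's inequality \cite[Theorem 330]{HLP}: for $p>1$ and $\varphi\geq0$,
\begin{equation}
\int_0^\infty\Bigl(\int_0^y\varphi(s)\,ds\Bigr)^p\frac{dy}{y^2}\leq p^p\int_0^\infty\bigl(y\varphi(y)\bigr)^p\frac{dy}{y^2}.
\label{b3}
\end{equation}

\subsection{The Besov class}\label{sec.b3}
Take $w\in C_0^\infty(\bbR)$, $w\geq0$, supported in $[1/2,2]$, with $\sum_{j\in\bbZ}w(2^{-j}\tau)=1$ for $\tau>0$. For a compactly supported $f$, define $f_j$, $j\geq0$, by
$$
\wh f_j(\tau)=w(2^{-j}\abs{\tau})\wh f(\tau)\quad(j\geq1),\qquad \wh f_0=\wh f-\sum_{j\geq1}\wh f_j.
$$
Then $f\in B^{1/p}_{p,p}(\bbR)$, $0<p<\infty$, means that
\begin{equation}
\sum_{j\geq0}2^j\norm{f_j}_{L^p}^p<\infty.
\label{b4}
\end{equation}
The homogeneous definition used in \cite{FP3} implies \eqref{b4}, since $f_0$ is a Schwartz function.

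Such an $f$ belongs to $\BMO$. Indeed, with $q=\max\{p,2\}$ we have $f\in B^{1/q}_{q,q}$, so that $\iint\abs{f(s)-f(t)}^q\abs{s-t}^{-2}\,ds\,dt<\infty$ (see \cite{Triebel}), and this integral dominates $\norm{f}_{\BMO}^q$ by H\"older's inequality. In particular, $f\in L^2$ and $\sum_jf_j$ converges to $f$ in $L^2$.

Each $f_j$ is entire of exponential type at most $2^{j+1}$. The Plancherel--P\'olya inequality \cite[Section 6.7]{Boas}, valid for all $p>0$, says that $\norm{f_j(\cdot+iy)}_{L^p}\leq e^{2^{j+1}\abs{y}}\norm{f_j}_{L^p}$. Since $\abs{f_j}^p$ is subharmonic, it follows that
\begin{equation}
\sum_{k\in\bbZ}\ \max_{\abs{2^jz-k}\leq3}\abs{f_j(z)}^p
\leq C4^j\int_{2^j\abs{y}\leq4}\abs{f_j(z)}^p\,d\lambda\,dy
\leq C2^j\norm{f_j}_{L^p}^p,
\label{b5}
\end{equation}
with $C$ depending only on $p$.

\subsection{Schatten classes}
For $0<r<\infty$, the class $\Sch_r$ consists of the compact operators whose singular values lie in $\ell^r$, and $\norm{\cdot}_r$ is the corresponding (quasi-)norm. The functional $\norm{\cdot}_r^{\min\{r,1\}}$ is subadditive, and $\norm{AB}_r\leq\norm{A}_q\norm{B}_s$ if $\frac1r=\frac1q+\frac1s$. We use the inequalities of Kato--Seiler--Simon \cite[Theorem 4.1]{Simon} and Birman--Solomyak \cite[Theorem 11.1]{BS}:
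\begin{equation}
\norm{g(x)h(-i\nabla)}_r\leq C_{d,r}[g]_r[h]_r,\qquad 0<r<\infty.
\label{b6}
\end{equation}
Here $[g]_r=\norm{g}_{L^r(\bbR^d)}$ for $r\geq2$, and $[g]_r^r=\sum_{n\in\bbZ^d}\norm{g}_{L^2(n+(0,1)^d)}^r$ for $r\leq2$. Note that $[\jap{x}^{-s}]_r<\infty$ if $sr>d$. Note also that $[h]_r\leq C\norm{h}_{L^2}$ if $r\leq2$ and $h$ is supported in a fixed ball.

\subsection{The limiting absorption principle and the trace theorem}
Under assumption \eqref{a1} one has \cite[Theorem 6.2.1]{Yafaev}
\begin{equation}
\norm{WR_j(z)W}\leq C,\qquad \lambda\in\Lambda,\quad y\neq0,\quad j=0,1.
\label{b7}
\end{equation}
Consequently, if $u$ is a Schwartz function, then its spectral measures with respect to $H_0$ and $H_1$ have bounded densities on $\Lambda$. In particular, changing $f$ on a null subset of $\Lambda$ does not change $f(H_j)$.

The Sobolev trace theorem for spheres \cite[Section 1.1]{Yafaev}, in its dual form, says that for $\alpha>1$
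\begin{equation}
\int_{\bbR^d}\jap{x}^{-\alpha}\Bigl|\int_{\abs{\xi}^2=t}e^{ix\cdot\xi}g(\xi)\,dS(\xi)\Bigr|^2dx
\leq C\int_{\abs{\xi}^2=t}\abs{g}^2\,dS,
\label{b8}
\end{equation}
uniformly in $t\in\Lambda$. For $d=1$, $dS$ is the counting measure.

\section{Resolvent estimates}\label{sec.c}

The first lemma eliminates $H_1$, in the same way as in \cite{FP1}.

\begin{lemma}\label{lma.c1}
For $\lambda\in\Lambda$, $y\neq0$ and $u,v\in L^2(\bbR^d)$,
$$
\abs{((R_1(z)-R_0(z))u,v)}\leq C\norm{WR_0(z)u}\,\norm{WR_0(\bar z)v}.
$$
\end{lemma}

\begin{proof}
Write $V=WUW$ with a bounded function $U$. Two applications of the resolvent identity give
$$
R_1(z)-R_0(z)=-R_0(z)W\bigl(U-UWR_1(z)WU\bigr)WR_0(z).
$$
The operator in brackets is uniformly bounded by \eqref{b7}.
\end{proof}

The second lemma concerns the free resolvent. For $u\in\Ran P$ and $y\neq0$, the function
\begin{equation}
(R_0(z)u)(x)=(2\pi)^{-d/2}\int_{\abs{\xi}^2\in\Lambda}\frac{e^{ix\cdot\xi}\,\wh u(\xi)}{\abs{\xi}^2-z}\,d\xi
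\label{c1}
\end{equation}
is continuous in $(x,z)$. We put
$$
h_u(x,z)=\abs{(R_0(z)u)(x)}^2,\qquad M_u(x,\lambda)=\sup_{y\neq0}h_u(x,\lambda+iy).
$$

\begin{lemma}\label{lma.c2}
\begin{enumerate}[\rm (i)]
\item If $\alpha>1$, then for all $u\in\Ran P$,
$$
\int_{\bbR^d}\int_\bbR\jap{x}^{-\alpha}M_u(x,\lambda)\,d\lambda\,dx\leq C\norm{u}^2.
$$
\item For every orthonormal family $\{u_n\}$ in $\Ran P$, all $x\in\bbR^d$ and all non-real $z$,
$$
\sum_nh_{u_n}(x,z)\leq C/\abs{y}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In polar coordinates, \eqref{c1} reads $(R_0(z)u)(x)=\calC g_x(z)$, where
$$
g_x(t)=(2\pi)^{-d/2}\,\frac{\1_\Lambda(t)}{2\sqrt t}\int_{\abs{\xi}^2=t}e^{ix\cdot\xi}\,\wh u(\xi)\,dS(\xi).
$$
By \eqref{b2}, $\int M_u(x,\lambda)\,d\lambda\leq C\int_\Lambda\abs{g_x(t)}^2dt$. Multiply by $\jap{x}^{-\alpha}$, integrate in $x$ and apply \eqref{b8} for each $t$.

(ii) Apply Bessel's inequality to \eqref{c1} and use
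\begin{equation}
\int_{\abs{\xi}^2\in\Lambda}\frac{d\xi}{\bigl|\abs{\xi}^2-z\bigr|^2}\leq C\int_\bbR\frac{dt}{\abs{t-z}^2}=\frac{C\pi}{\abs{y}}.
\label{c2}
\end{equation}
This gives the stated bound.
\end{proof}

\section{Boundedness of $D(f)$}\label{sec.d}

The following proposition contains Theorem~\ref{thm.a1}(i).

\begin{proposition}\label{prp.d1}
If $f\in\BMO(\bbR)$ vanishes outside $K$, then $\Dom f(H_0)=\Dom f(H_1)$ and $\norm{D(f)}\leq C\norm{f}_{\BMO}$, with $C$ independent of $f$.
\end{proposition}

\begin{proof}
\emph{Step 1. Bounded $f$.} Fix unit vectors $u,v$, and consider the complex measure $\nu(E)=(D(\1_E)u,v)$. Its total variation is at most $2$, and $\calC\nu(z)=((R_1(z)-R_0(z))u,v)$.

For $\lambda\in\supp\chi$ we have $\norm{R_0(z)(1-P)}\leq C$. Together with Lemma~\ref{lma.c2}(i), applied to $Pu$ with $\alpha=\rho$, this gives $\int_{\supp\chi}\norm{WR_0(\lambda+iy)u}^2d\lambda\leq C$ for all $y\neq0$. The same holds for $v$. By Lemma~\ref{lma.c1} and the Cauchy--Schwarz inequality,
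\begin{equation}
\int_\bbR\abs{\chi(\lambda)\,\calC\nu(\lambda+iy)}\,d\lambda\leq C,\qquad y\neq0.
\label{d1}
\end{equation}

We now localise $\nu$. Fix $\psi\in C_0^\infty(\bbR\setminus K)$ with integral $1$, and set $\sigma=\chi\nu-(\int\chi\,d\nu)\psi$. The function $\calC\psi$ is bounded, and
$$
\abs{\calC(\chi\nu)(z)-\chi(\lambda)\,\calC\nu(z)}
=\Bigl|\int_\bbR\frac{\chi(t)-\chi(\lambda)}{t-z}\,d\nu(t)\Bigr|\leq2\norm{\chi'}_{L^\infty}.
$$
Thus $\abs{\calC\sigma(z)}\leq\abs{\chi(\lambda)\,\calC\nu(z)}+C$. Moreover, $\sigma$ has total mass zero, total variation at most $C$, and support in a fixed interval $[-L,L]$. Hence $\abs{\calC\sigma(z)}\leq C\abs{z}^{-2}$ for $\abs{z}\geq2L$. In view of \eqref{d1}, we obtain $\norm{\calC\sigma}_{\mathcal H^1}\leq C$ in both half-planes.

Let $h_\pm$ be the two boundary functions of $\calC\sigma$. By Stieltjes inversion, $\sigma=(2\pi i)^{-1}(h_+-h_-)\,dt$. Since $\sigma=\nu$ on $K$, inequality \eqref{b1} yields
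$$
\abs{(D(f)u,v)}=\Bigl|\int_\bbR f\,d\sigma\Bigr|\leq C\norm{f}_{\BMO}.
$$

\emph{Step 2. General $f$.} Let $f^{(n)}$ be the composition of $f$ with the nearest point projection of $\bbC$ onto the disc $\{\abs{\zeta}\leq n\}$. This projection is $1$-Lipschitz, so $\norm{f^{(n)}}_{\BMO}\leq2\norm{f}_{\BMO}$. By Step~1, $\norm{D(f^{(n)})}\leq C\norm{f}_{\BMO}$. A vector $u$ lies in $\Dom f(H_j)$ if and only if $\sup_n\norm{f^{(n)}(H_j)u}<\infty$, and in that case $f^{(n)}(H_j)u\to f(H_j)u$. Both assertions follow.
\end{proof}

\section{The diagonal term}\label{sec.e}

In this section $p$ satisfies \eqref{a2}, and $f\in B^{1/p}_{p,p}(\bbR)$ is real and supported in $K$. By Proposition~\ref{prp.d1}, $D(f)$ is bounded and self-adjoint. Constants may now depend on $f$.

\subsection{Comparison with a free quadratic form}
For $j\geq0$, let $\calQ_j$ be the set of those squares
$$
\{z:\ k\leq2^j\lambda<k+1,\ \ 1<\pm2^jy\leq2\},\qquad k\in\bbZ,
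$$
which meet the strip $\lambda\in\Lambda$. There are at most $C2^j$ of them. The squares of all generations are disjoint and cover the set $\{\lambda\in\Lambda,\ 0<\abs{y}\leq2\}$. Fix an integer $N>1/p$. With $f_j$ as in Section~\ref{sec.b3}, define
$$
c_Q=\sup_Q\abs{f_j}+(j+1)2^{-jN}\quad(Q\in\calQ_j),
\qquad
\omega=\sum_{j\geq0}\sum_{Q\in\calQ_j}2^jc_Q\1_Q.
$$
Since $f_j$ is real on $\bbR$, we have $\omega(\bar z)=\omega(z)$. By \eqref{b4}, \eqref{b5} and the choice of $N$,
\begin{equation}
\int_\bbC\bigl(\abs{y}\omega(z)\bigr)^p\,\frac{d\lambda\,dy}{y^2}\leq2^p\sum_Qc_Q^p<\infty.
\label{e1}
\end{equation}
Consider the quadratic form
$$
\fa[u]=\int_\bbC\norm{WR_0(z)u}^2\,\omega(z)\,d\lambda\,dy.
$$

\begin{lemma}\label{lma.e1}
For every Schwartz function $u$ we have $\abs{(D(f)u,u)}\leq C\fa[u]$.
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and set
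$$
\wt\chi(z)=\sum_{l=0}^N\chi^{(l)}(\lambda)\frac{(iy)^l}{l!},
\qquad
F_n(z)=\wt\chi(z)\sum_{l=0}^n\eta(2^ly)f_l(z).
$$
Then $F_n$ is smooth, with compact support in $\{\lambda\in\Lambda,\ \abs{y}<2\}$. With $\dbar=\frac12(\partial_\lambda+i\partial_y)$, we have $\dbar\wt\chi=\frac12\chi^{(N+1)}(\lambda)(iy)^N/N!$.

By \eqref{b4} and \eqref{b5}, the terms $\eta(2^ly)f_l(z)$ are bounded uniformly in $l$ and $z$. On a square $Q\in\calQ_j$, the terms with $l>j$ vanish and those with $l<j$ are analytic. Therefore, on $Q$,
$$
\abs{\dbar F_n}\leq C2^j\abs{f_j}+C(j+1)2^{-jN}\leq C\omega,
$$
with $C$ independent of $n$ and $Q$.

Let $g_n=\chi\sum_{l\leq n}f_l$ be the restriction of $F_n$ to $\bbR$. The Cauchy--Pompeiu formula and the spectral theorem give the Helffer--Sj\"ostrand representation
$$
D(g_n)=\frac1\pi\int_\bbC\dbar F_n(z)\,\bigl(R_1(z)-R_0(z)\bigr)\,d\lambda\,dy.
$$
The integral converges in norm, because $\dbar F_n=O(\abs{y}^N)$ for each $n$. By Lemma~\ref{lma.c1}, the Cauchy--Schwarz inequality and the symmetry of $\omega$, we obtain $\abs{(D(g_n)u,u)}\leq C\fa[u]$, uniformly in $n$.

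Finally, $g_n\to\chi f=f$ in $L^2(\Lambda)$, and the spectral measures of $u$ have bounded densities on $\Lambda$. Hence $u\in\Dom f(H_j)$ and $g_n(H_j)u\to f(H_j)u$ for $j=0,1$, and we may let $n\to\infty$.
\end{proof}

\subsection{Schatten class estimate for the form}

\begin{lemma}\label{lma.e2}
There is a non-negative operator $A\in\Sch_p$ in $\Ran P$ such that $\fa[u]\leq(Au,u)$ for all $u\in\Ran P$.
\end{lemma}

\begin{proof}
\textbf{Case $p>1$.} Here we use $p>(d-1)/(\rho-1)$, which means that $\varepsilon=\rho-1-(d-1)/p$ is positive. With $\alpha=1+\varepsilon$ and $\beta=d+\varepsilon$, we have
\begin{equation}
\rho=\Bigl(1-\frac1p\Bigr)\alpha+\frac\beta p.
\label{e2}
\end{equation}
Write $\fa=\fa_++\fa_-$ according to the sign of $y$. The two parts are treated in the same way, so we consider
$$
\fa_+[u]=\int_{\bbR^d}\int_\bbR\jap{x}^{-\rho}\Bigl(\int_0^\infty h_u(x,z)\,\omega(z)\,dy\Bigr)d\lambda\,dx.
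$$
Put $m(z)=\int_0^y\omega(\lambda+is)\,ds$. By \eqref{e1} and Hardy's inequality \eqref{b3}, both $y\omega$ and $m$ are in $L^p$ with respect to the measure $y^{-2}d\lambda\,dy$ on the upper half-plane. By H\"older's inequality,
\begin{equation}
\int_{y>0}m^{p-1}\omega\,\frac{d\lambda\,dy}{y}<\infty.
\label{e3}
\end{equation}

Fix $(x,\lambda)$ for which $M_u$ and $m$ are finite; this holds almost everywhere. The function $G(y)=\int_0^yh_u(x,\lambda+is)\,\omega(\lambda+is)\,ds$ satisfies $G\leq M_um$, and so
$$
\Bigl(\int_0^\infty h_u\,\omega\,dy\Bigr)^p
=p\int_0^\infty G^{p-1}h_u\,\omega\,dy
\leq pM_u^{p-1}\int_0^\infty h_u\,m^{p-1}\omega\,dy.
$$
Insert this into $\fa_+[u]$ and apply H\"older's inequality in $(x,\lambda)$, splitting the weight according to \eqref{e2}:
$$
\fa_+[u]^p\leq p\Bigl(\int_{\bbR^d}\int_\bbR\jap{x}^{-\alpha}M_u\,d\lambda\,dx\Bigr)^{p-1}
\int_{\bbR^d}\int_{y>0}\jap{x}^{-\beta}h_u\,m^{p-1}\omega\,d\lambda\,dy\,dx.
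$$
For $\norm{u}=1$ the first factor is bounded by Lemma~\ref{lma.c2}(i). Now sum over an orthonormal family $\{u_n\}$ in $\Ran P$. By Lemma~\ref{lma.c2}(ii),
$$
\sum_n\fa_+[u_n]^p\leq C\int_{\bbR^d}\jap{x}^{-\beta}dx\int_{y>0}m^{p-1}\omega\,\frac{d\lambda\,dy}{y}.
$$
The right side is finite by \eqref{e3}, since $\beta>d$.

Thus $\sum_n\fa[u_n]^p\leq C$ for all orthonormal families in $\Ran P$. In particular, $\fa$ is the form of a bounded operator $A\geq0$ in $\Ran P$. This operator is compact, because $(Au_n,u_n)\to0$ along every orthonormal sequence. Taking for $u_n$ its eigenvectors, we find that $A\in\Sch_p$.

\medskip
\textbf{Case $0<p\leq1$.} Here we use $\rho p>d$, which gives $[W]_{2p}<\infty$. Let $z_Q$ be the centre of $Q\in\calQ_j$, and let $y_Q=\frac32\,2^{-j}$ be its distance from $\bbR$. For $k\geq0$ put
$$
T_{Q,k}=WR_0(z_Q)P\,\bigl(y_QR_0(z_Q)\bigr)^k.
$$
The last factor is a contraction, so \eqref{b6} and \eqref{c2} give $\norm{T_{Q,k}}_{2p}^2\leq C2^j$.

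For $z\in Q$ we have $\abs{z-z_Q}\leq y_Q/2$ and $R_0(z)=\sum_{k\geq0}(z-z_Q)^kR_0(z_Q)^{k+1}$. Hence, for $u\in\Ran P$,
$$
\norm{WR_0(z)u}^2\leq\Bigl(\sum_{k\geq0}2^{-k}\norm{T_{Q,k}u}\Bigr)^2\leq2\sum_{k\geq0}2^{-k}\norm{T_{Q,k}u}^2.
$$
Since $\int_Q\omega\,d\lambda\,dy=2^{-j}c_Q$, we obtain $\fa[u]\leq(Au,u)$ with
$$
A=2\sum_{j,k\geq0}\sum_{Q\in\calQ_j}2^{-j-k}c_Q\,T_{Q,k}^*T_{Q,k}.
$$
This series converges in $\Sch_p$: by the subadditivity of $\norm{\cdot}_p^p$ and \eqref{e1}, we have $\norm{A}_p^p\leq C\sum_k2^{-kp}\sum_Qc_Q^p<\infty$.
\end{proof}

\section{Putting it all together}\label{sec.f}

\begin{proof}[Proof of Theorem~\ref{thm.a2}]
Taking real and imaginary parts, we may assume that $f$ is real. Then $D=D(f)$ is bounded and self-adjoint, and
\begin{equation}
D=PDP+X+PX^*,\qquad\text{where } X=(1-P)D.
\label{f1}
\end{equation}

\emph{The diagonal term.} The Schwartz functions in $\Ran P$ are dense in $\Ran P$. So Lemmas~\ref{lma.e1} and~\ref{lma.e2} give $-CA\leq PDP\leq CA$ on $\Ran P$. By the min-max principle, $PDP\in\Sch_p$.

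\emph{The off-diagonal term.} Consider the bounded operators
$$
B_0=(H_0-a)^{-1}\1_{\bbR\setminus\Lambda}(H_0),\qquad B_1=(H_1-a)\1_K(H_1).
$$
They satisfy $\norm{B_0}\norm{B_1}\leq b_0/b<1$. Let $u$ belong to the common domain of $f(H_0)$ and $f(H_1)$; this domain is invariant under $B_1$. We have $(1-P)f(H_0)u=0$ and $f(H_1)u\in\Dom H_1=\Dom H_0$. Therefore
$$
Xu=(1-P)f(H_1)u=B_0(H_1-a-V)f(H_1)u=B_0XB_1u-B_0Vf(H_1)u.
$$
Substituting $f(H_1)=f(H_0)+D$ in the last term, we get
\begin{equation}
X=B_0XB_1-Y,\qquad Y=B_0\,Vf(H_0)+B_0V\,D.
\label{f2}
\end{equation}
By \eqref{b6},
\begin{equation}
Vf(H_0)\in\Sch_p\qquad\text{and}\qquad B_0V\in\Sch_{2d}.
\label{f3}
\end{equation}
The first inclusion, which refers to the closure, holds because $\rho p>d$ and $f(\abs{\xi}^2)$ is compactly supported and lies in every $L^q(\bbR^d)$, $q<\infty$. The second holds because $V$ and the symbol of $B_0$ lie in $L^{2d}(\bbR^d)$.

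Iterating \eqref{f2} gives $X=-\sum_{k\geq0}B_0^kYB_1^k$. Since $\norm{B_0^kYB_1^k}_r\leq(b_0/b)^k\norm{Y}_r$, the inclusion $Y\in\Sch_r$ implies $X\in\Sch_r$, for any $r>0$. By \eqref{f1},
\begin{equation}
Y\in\Sch_r\quad\Longrightarrow\quad D\in\Sch_r\qquad(p\leq r<\infty).
\label{f4}
\end{equation}

\emph{Self-improvement.} Let $r_n=\max\{p,2d/n\}$, $n\geq1$. Since $D$ is bounded, \eqref{f3} gives $Y\in\Sch_{r_1}$, and so $D\in\Sch_{r_1}$ by \eqref{f4}. Suppose that $D\in\Sch_{r_n}$. As $\frac1{r_{n+1}}\leq\frac1{r_n}+\frac1{2d}$, H\"older's inequality and \eqref{f3} give $Y\in\Sch_{r_{n+1}}$, and so $D\in\Sch_{r_{n+1}}$. For large $n$ we have $r_n=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a1}]
Part (i) was proved in Proposition~\ref{prp.d1}. For part (ii), let $f^{\varepsilon}$ be the mollifications of $f$ with a compactly supported kernel. For small $\varepsilon$ they are smooth and supported in $K$, so they belong to every class $B^{1/p}_{p,p}(\bbR)$. By Theorem~\ref{thm.a2}, the operators $D(f^{\varepsilon})$ are compact. By Proposition~\ref{prp.d1},
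$$
\norm{D(f)-D(f^{\varepsilon})}\leq C\norm{f-f^{\varepsilon}}_{\BMO}\to0\qquad(\varepsilon\to0).
$$
Hence $D(f)$ is compact.
\end{proof}

\end{document}
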